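# Global uniqueness and finite-time breakdown of Liesegang rings in the Keller–Rubinow fast reaction limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the fast reaction limit of the Keller–Rubinow model has exactly one weak solution without spontaneous precipitation. This holds for all times and all parameters, with no assumption on transversality or on the pattern. In the supercritical regime we prove that the solution converges to the conjectured self-similar profile and that ring formation stops in finite time. Afterwards the concentration at the source equals the threshold, and the precipitation function is asymptotic to $\gamma/x^2$. In particular, in this regime the model with a binary precipitation rule has no global solution.

## 1. The problem and the results

Let $\alpha,\beta,u^*>0$ and $s(t)=\alpha\sqrt t$. Hilhorst, van der Hout, Mimura and Ohnishi [HHMO] derived from the Keller–Rubinow model [KR] the problem
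$$u_t=u_{xx}+\frac{\alpha\beta}{2\sqrt t}\,\delta(x-s(t))-pu\quad(x>0),\qquad u_x(0,t)=0,\quad u(x,0)=0. \tag{1.1}$$
The precipitation function $p$ is an irreversible relay. With $M(x,t)=\sup_{t'\le t}u(x,t')$,
$$p=0\ \text{ where } M<u^*,\qquad p=1\ \text{ where } M>u^*. \tag{1.2}$$
For $p=0$ the solution of (1.1) is
$$\psi(x,t)=\tfrac12\alpha\beta\sqrt\pi\,e^{\alpha^2/4}\operatorname{erfc}\bigl(\tfrac12\max\{\alpha,x/\sqrt t\}\bigr).$$
Let $\Psi_0$ be its constant value on $\{x\le s(t)\}$. Write $L=\partial_t-\partial_x^2$, and extend all functions evenly in $x$.

Following [DHO1], a *weak solution* is a pair $(u,p)$ with these properties:

- $W=\psi-u$ is of class $C^{1,0}\cap L^\infty$ on bounded time intervals, and solves $LW=pu$ weakly with zero initial data.
- $p$ is measurable, takes values in $[0,1]$, is nondecreasing in $t$, and satisfies (1.2).

A *solution* is a weak solution that also satisfies the condition of [DHO1, DHO2] excluding spontaneous precipitation behind the source:

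**(P)** There is a measurable $p^*$ such that, for a.e. $x$, $p(x,t)=p^*(x)$ whenever $s(t)>x$.

For $u^*\ge\Psi_0$ the only solution is $(\psi,0)$ [DHO2]. We assume $u^*<\Psi_0$ throughout.

For $\gamma\ge0$ let $U_\gamma$ solve
$$U''+\tfrac\eta2U'+\tfrac{\alpha\beta}2\delta(\eta-\alpha)=\gamma\eta^{-2}1_{\eta<\alpha}U,\qquad U(0)=U(\infty)=0.$$
On $(0,\alpha)$ it is increasing and proportional to $\eta^\kappa{}_1F_1(\frac\kappa2;\kappa+\frac12;-\frac{\eta^2}4)$, where $\kappa\ge1$ and $\kappa(\kappa-1)=\gamma$. On $(\alpha,\infty)$ it is proportional to $\operatorname{erfc}(\eta/2)$. The *supercritical regime* of [DHO2] is
$$u^*<U_0(\alpha)=\Psi_0\operatorname{erf}(\alpha/2). \tag{1.3}$$
In this regime exactly one $\gamma>0$ satisfies $U_\gamma(\alpha)=u^*$.

### Previous results

Weak solutions were constructed in [HHMO]. That paper left uniqueness open and asked whether $p$ takes only the values $0$ and $1$.

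Darbenas, van der Hout and Oliver [DHO1] constructed solutions satisfying (P) and proved uniqueness for a short time. They extended uniqueness to later times provided both solutions consist of a discrete sequence of rings and one of them satisfies a transversality condition.

In [DHO2] they proved convergence to $U_0$ in the transitional regime $U_0(\alpha)<u^*<\Psi_0$. Under (1.3) they showed that a limit profile, *if it exists*, is $U_\gamma$. They named unconditional convergence as the main open problem.

Darbenas and Oliver [DO] proved that the rings break down in a simplified scalar integral equation. For (1.1) they gave numerical evidence of breakdown.

### New results

**Theorem A.** *Problem (1.1)–(1.2) has exactly one solution for $0\le t<\infty$, with $p$ understood up to null sets.*

**Theorem B.** *Assume (1.3), and let $U_\gamma(\alpha)=u^*$. Then:*

1. *$u(\eta\sqrt t,t)\to U_\gamma(\eta)$ as $t\to\infty$, uniformly in $\eta\ge0$.*
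2. *There is $T<\infty$ such that $u(s(t),t)=u^*$ for all $t\ge T$.*
3. *For large $x$, $p^*$ has a continuous representative, and $x^2p^*(x)\to\gamma$.*

Thus $0<p^*(x)<1$ for all large $x$, and all rings lie in a bounded interval. This answers the question of [HHMO] negatively.

The original binary rule is $p=H\bigl(\int_0^t(u-u^*)_+\bigr)$ with $H(0)=0$. It implies (P), because $u$ is nonincreasing in time behind the source. Hence **under (1.3) the model with the binary rule has no global solution**. We do not estimate $T$, and we do not decide whether the number of rings is finite.

Besides classical parabolic theory and the facts about $U_\gamma$ above, we use two known results:

- A solution exists [DHO1].
- Every weak solution satisfies $0<u\le\psi$ for $t>0$, and $W$ is nondecreasing in $t$ [HHMO, DHO2].

### Method

We study
$$g(t)=u(s(t),t)-u^*.$$
A sign condition on third derivatives forces each excursion of $g$ from zero to end more slowly than it began. This prevents oscillations from emerging out of a degenerate zero. At late times it also extinguishes them in finite time. Zeros of infinite order are handled by analytic continuation.

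Several ingredients have precedents. The square-root kernel and the shrinking of rings appear in [DO]. Lipschitz dependence of a transversal front is the mechanism of [GT]. Our moment argument is inspired by [BR]. Analyticity plays a similar role in uniqueness for impact problems [B]. Section 6 uses the classical Evans–Vasilesco continuity argument.

**Conventions.** $\Phi$ is the heat kernel and $N(x,y,\tau)=\Phi(x-y,\tau)+\Phi(x+y,\tau)$. We write $\delta_s$ for $\delta(x-s(t))$, and similarly for other curves. Constants $c,C>0$, including those in $\asymp$, depend on $\alpha,\beta,u^*$. From (2.4) on they may also depend on a fixed positive lower bound for the times considered. They are uniform as $t\to\infty$.

We use the standard bound
$$\int(|N_x|+|N_y|)(x,\xi(t'),t-t')\,dt'\le C \tag{1.4}$$
for curves with $|\xi'|\le C$ and time intervals of bounded length. On such a curve, a single-layer heat potential with density at most $B$ is Lipschitz in $x$ and $\frac12$-Hölder in $t$, with constant $CB$.

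## 2. The front

Define
$$r(t)=\min\{x\ge s(t):M(x,t)\le u^*\},\qquad \ell=r-s,\qquad \rho(t)=p^*(s(t)).$$
For $x_1\ge s(t)$, the function $u$ is subcaloric on $(x_1,\infty)\times(0,t]$. Comparison gives
$$M(x,t)\le M(x_1,t)\operatorname{erfc}\frac{x-x_1}{2\sqrt t}\qquad(x\ge x_1\ge s(t)). \tag{2.1}$$

**Lemma 1.**

(a) *$r\le C\sqrt t$, the function $r$ is locally Lipschitz with $0\le r'\le C/\sqrt t$, and $p=p^*(x)1_{x<r(t)}$ a.e.*

(b) *$p_t=\rho r'\delta_r$, and $u=M=u^*$ almost everywhere with respect to this measure. Moreover, $\rho=1$ a.e. on $\{\ell>0\}\supset\{g>0\}$, and $\rho=0$ a.e. on $\{\ell=0,\ g<0\}$.*

(c) *Two solutions satisfy $|r_1(t)-r_2(t)|\le C\sqrt t\,\sup_{t'\le t}\|u_1(t')-u_2(t')\|_\infty$.*

*Proof.* By (2.1), $M$ is strictly decreasing in $x\ge s(t)$. Together with (1.2) and (P), this gives the formula for $p$, the monotonicity of $r$, and $p^*=1$ on $(s(t),r(t))$. The bound on $r$ follows from $u\le\psi$.

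Since $u_t\le\psi_t\le C/t$, we have $M(x,t+h)\le M(x,t)+Ch/t$. If $\ell(t+h)>0$, then (2.1) gives
$$u^*=M(r(t+h),t+h)\le u^*\operatorname{erfc}\frac{r(t+h)-r(t)}{2\sqrt t}+\frac{Ch}t.$$
If $\ell(t+h)=0$, then $r(t+h)-r(t)\le s(t+h)-s(t)$. This proves (a). The same use of (2.1), with $M_1\le M_2+\sup|u_1-u_2|$, proves (c).

The formula for $p_t$ follows from (a). Suppose $r'(t)>0$ and $\rho(t)>0$, and put $x=r(t)$. Then $M(x,t')<u^*$ for $t'<t$, and $M(x,t)\le u^*$. If $\ell(t)>0$, equality holds by the definition of $r$. If $\ell(t)=0$, then $u(x,\cdot)$ is nonincreasing after $t$, so $p^*(x)>0$ forces equality. Hence $u(x,t)=M(x,t)=u^*$. Finally, $r'=s'>0$ a.e. on $\{\ell=0\}$, which gives the last assertion of (b). ∎

**Lemma 2.** *The function $m=W_t$ is continuous for $t>0$ and satisfies*
$$Lm+pm=\nu:=u^*p_t+p\psi_t\ge0. \tag{2.2}$$
*Moreover,*
$$0\le m\le \frac Ct,\qquad |W_x|+\int_0^\infty pu\,dx\le\frac C{\sqrt t},\qquad \int_X^\infty p^*\le\frac CX. \tag{2.3}$$
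*For $|t-t'|\le1$,*
$$|m(x,t)-m(x',t')|+s'(t)|W_x(x,t)-W_x(x',t')|\le Cs'(t)\bigl(|x-x'|+|t-t'|^{1/2}\bigr). \tag{2.4}$$

*Proof.* Since $pu$ is bounded, $W_t,W_{xx}\in L^q_{\rm loc}$ for all $q<\infty$. Differentiating $LW=pu$ and using Lemma 1(b) gives (2.2). Locally, $m$ is therefore the sum of a single layer with bounded density, the potential of an $L^q$ function, and a caloric function. So it is continuous.

Let $\psi_t\le C_1/t$. At $p_t$-almost every point, $u$ equals its running maximum, so $m\le C_1/t$ there. Hence $Lm=p(\psi_t-m)\le0$ on the open set $\{m>C_1/t\}$, and $(m-2C_1/T)_+$ is subcaloric for $t>T/2$. As $\int_{T/2}^Tm\,dt\le\Psi_0$, the local $L^1$–$L^\infty$ estimate gives $m(\cdot,T)\le C/T$.

Now $W_{xx}=m-pu\le C/t$ and $0\le W\le\Psi_0$ give the bound on $W_x$. Integrating $pu=m-W_{xx}$ over $(0,r(t))$ gives the bound on $\int pu$.

Fix $\theta>1$ close to $1$. By Lemma 1(b) and $u_t\ge-C/t$, we have $u(x,t)\ge u^*/2$ for a.e. $x\in(r(t/\theta),r(t))$ with $p^*(x)>0$. So the integral of $p^*$ over that interval is at most $C/\sqrt t$. Summation completes (2.3).

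For (2.4), apply Duhamel's formula to (2.2) on a time window of fixed length. The layer density is $O(s')$, and the other data are $O(1/t)$. The estimate for $W_x$ follows by interpolation from the boundedness of $W_t$ and $W_{xx}$. ∎

In particular, $\ell\le C/s$. Also $g'=-(m+s'W_x)(s(t),t)$ satisfies
$$|g'(t)-g'(t')|\le C_2s'(t)|t-t'|^{1/2}\qquad(|t-t'|\le1). \tag{2.5}$$
For $x>C\sqrt t$, $W$ is caloric and $0\le W\le\psi$. Thus $W$ and its derivatives have Gaussian tails.

Call a time interval *regular* if, almost everywhere on it,
$$\ell\asymp g_+/s',\qquad r'\asymp s',\qquad |\ell'|\le C(|g'|/s'+\ell). \tag{2.6}$$
On a regular interval, $\rho=1$ a.e. where $g>0$, and $\rho=0$ a.e. where $g<0$.

**Lemma 3.** *Let $\ell(t_0)=0$.*

(a) *If $g(t_0)<0$, or if $g(t_0)=0>g'(t_0)$, then $\ell=0$ and $g<0$ just after $t_0$.*

(b) *There is a uniform $\varepsilon_0>0$ with the following property. If $g(t_0)=0\le g'(t_0)$, $a\in[t_0-\varepsilon_0/t_0,t_0]$ and $\ell(a)=0$, then $[a,t_0+\varepsilon_0/t_0]$ is regular.*

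*Proof.* By (2.1), $M(x,t_0)<u^*$ for $x>s(t_0)$. If $g(t_0)=0$, then also $u_x(s(t_0)+,t_0)\le-u^*/\sqrt{\pi t_0}$. In case (a), continuity of $u$ and $W_x$ therefore gives $u<u^*$ on $\{x\ge s(t)\}$ for $t$ just after $t_0$. This proves (a).

In case (b), $u_t=g'-s'u_x\ge c/t_0$ at $(s(t_0)+,t_0)$. By (2.4), for small $\varepsilon_0$ we have $u_t\asymp1/t_0$ and $-u_x\asymp s'$ on
$$\{|t-t_0|\le\varepsilon_0/t_0,\quad s(t)\le x\le r(t_0+\varepsilon_0/t_0)\}.$$
Since $M(x,a)<u^*$ for $x>s(a)$, it follows that $r(t)$ is the least $x\ge s(t)$ with $u(x,t)\le u^*$. Thus $\ell\asymp g_+/s'$.

Where $\ell>0$, we have $r'=-u_t/u_x$ and $\ell'=-(u_t+s'u_x)/u_x$ at the front. By (2.4), $u_t+s'u_x=g'+O(s'\ell)$ there. This gives (2.6). ∎

**Lemma 4.** *Let $v$ be continuous near an arc of the parabola $x=s(t)$ and vanish for $x\ge s(t)$. Suppose $Lv=\mu(dt)\delta_s+\lambda$, where $\mu$ and $\lambda$ are signed measures and $\lambda$ does not charge the parabola.*

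(a) *If $v\ge-\Lambda(s(t)-x)$ for $x<s(t)$, then $\mu\le\Lambda\,dt$.*

(b) *If $|v|\le C$ and $\lambda\ge-C(dx+P(dx))\,dt$, where $P\ge0$ has mass at most $C$, then $\mu\le C'dt$ on smaller arcs.*

*Proof.* For (a), test with $\chi(t)\theta((s(t)-x)/h)$, where $\chi\ge0$ and $\theta$ has compact support, with $\theta(z)=(1-z)_+^2$ for $z\ge0$. Then let $h\to0$.

For (b), choose a Lipschitz function $Z$ with $Z''=CP$. The function $v+Z(s(t))-Z(x)$ is bounded and vanishes on the parabola. Its image under $L$ is bounded below in $x<s(t)$. The usual boundary barrier gives $v\ge-C'(s(t)-x)$, and (a) applies. ∎

## 3. Frozen continuations

Fix $\sigma\in\{0,1\}$. For $a>0$, let $u^a$ equal $u$ up to time $a$. After time $a$, let it solve the linear equation (1.1) with $p$ replaced by
$$V^a(x,t)=p^*(x)1_{x<s(a)}+\sigma1_{s(a)<x<s(t)}.$$
Put $f_a(t)=u^a(s(t),t)-u^*$, so that $f_a(a)=g(a)$. If $\ell(a)=0$, the continuity argument of Lemma 2 applies to $u^a$ across $t=a$. Then $f_a$ is $C^1$ up to $a$, with $f_a'(a)=g'(a)$.

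Let $K_a(t)$ and $H_{a,y}(t)$ be the values at $(s(t),t)$ of the solutions of
$$(L+V^a)w=u^a\,\delta(x-s(a)),\quad w(\cdot,a)=0,$$
and of
$$(L+V^a)w=0,\quad w(\cdot,a)=\delta(x-y),$$
respectively. Set $J_a(t)=\int_{s(a)}^{r(a)}H_{a,y}(t)u(y,a)\,dy$. Then, for $a_0\le b\le t$,
$$f_b(t)=f_{a_0}(t)-\int_{a_0}^b\bigl[(\rho(a)-\sigma)s'(a)K_a(t)+J_a(t)\bigr]da. \tag{3.1}$$
Indeed, for $a<b$,
$$(L+V^a)(u^b-u^a)=-\bigl[(p^*-\sigma)1_{s(a)<x<s(\min\{b,t\})}+1_{s(t)<x<r(t)}1_{t<b}\bigr]u^b.$$
The fundamental solution of $L+V^a$ is continuous off the time diagonal and bounded by $N$. So $a\mapsto f_a(t)$ is absolutely continuous. Dividing by $b-a$ and letting $b\downarrow a$ at Lebesgue points of $\rho$ gives (3.1).

**Lemma 5.** *For a uniform large $R$, the functions $f_a$, $K_a$ and $H_{a,y}$, with $s(a)\le y\le r(a)$, extend holomorphically to $t=a+\zeta$ with $\zeta$ in the disc*
$$\Omega=\{\zeta:\operatorname{Re}\zeta>R|\zeta|^2\}.$$
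*There,*
$$|f_a|\le C,\qquad K_a=(u^*+g(a))\sqrt{\zeta/\pi}+O(|\zeta|),$$
$$H_{a,y}=N(s(t),y,\zeta)+O(1)=O(|\zeta|^{-1/2}).$$

*Proof.* On $\{x\le s(t)\}$, each of the three problems has the form $w=w_0-\mathcal Vw$, where
$$\mathcal Vw(x,t)=\int_a^t\!\int_0^{s(t')}N(x,y,t-t')V^aw\,dy\,dt'.$$
For complex $\zeta$, use the times $t'=a+\theta\zeta$ with $0\le\theta\le1$. Replace $[0,s(t')]$ by the contour consisting of $[0,s(a)]$ and the arc $s([a,t'])$, with $V^a=\sigma$ on the arc.

If $x,y$ lie on these contours, then each of $x\pm y$ equals, up to sign, $d+\lambda\zeta(1+O(\zeta))$ with $d,\lambda\ge0$. For large $R$,
$$\operatorname{Re}\frac{(x\pm y)^2}{\zeta}=d^2\operatorname{Re}\frac1\zeta+2d\lambda(1+O(|\zeta|))+\lambda^2(\operatorname{Re}\zeta+O(|\zeta|^2))\ge d^2\operatorname{Re}\frac1\zeta\ge0. \tag{3.2}$$
So the kernel of $\mathcal V$ is bounded by $C|t-t'|^{-1/2}$. By (2.3), $V^a\,dy$ has bounded total variation. Hence $\mathcal V$ has norm $O(|\zeta|^{1/2})$ on bounded functions, and it maps functions of size $|t'-a|^{-1/2}$ to bounded ones. The Neumann series converges. Parametrizing the contours by real variables shows that its terms are holomorphic in $\zeta$. It remains to estimate $w_0$.

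*For $u^a$*, we have $w_0=\Psi_0-e^{(t'-a)\partial_x^2}W(\cdot,a)$. At time $a$, Lemma 2 gives $\|W\|_2\|W_x\|_2+\|W_x\|_{H^1}\le C$. Hence $\int(1+|\xi|)|\widehat W|\,d\xi\le C$. On the contour,
$$|e^{i\xi x-\xi^2\theta\zeta}|\le\exp\frac{(\operatorname{Im}x)^2}{4\theta\operatorname{Re}\zeta}\le C.$$
Thus $u^a$ is bounded. Using $|e^{-\xi^2\theta\zeta}-1|\le2|\xi||\zeta|^{1/2}$, we also get $u^a(s(a),t')=u^*+g(a)+O(|\zeta|^{1/2})$.

*For $K_a$*, we have $w_0=O(|\zeta|^{1/2})$. Therefore
$$K_a=(u^*+g(a))\int_0^\zeta N(s(t),s(a),\tau)\,d\tau+O(|\zeta|).$$
The direct term of $N$ integrates to $\sqrt{\zeta/\pi}+O(|s(t)-s(a)|)$, because $|e^{-z}-1|\le\min\{2,|z|\}$ for $\operatorname{Re}z\ge0$. The reflected term integrates to $O(|\zeta|^{3/2})$, by one integration by parts.

*For $H_{a,y}$*, we have $w_0=N(x,y,\theta\zeta)$. On the arc, $x-y=-d+O(\theta\zeta)$ with $0\le d\le\ell(a)\le C$. So $\operatorname{Re}((x-y)^2/(\theta\zeta))\ge-C$. Hence $|w_0|\le C|\theta\zeta|^{-1/2}$ on the whole contour, which completes the proof. ∎

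Put
$$\varphi_a=(-1)^\sigma f_a,\qquad q=|\rho-\sigma|,$$
$$Q_k(a_0,b;t)=\int_{a_0}^b\bigl[q(a)s'(a)(t-a)^{1/2-k}+k\,\ell(a)(t-a)^{-1/2-k}\bigr]da.$$

**Lemma 6.** *There is $\varepsilon>0$ with the following property. Let $k\ge1$, $a_0<b<t\le a_0+\varepsilon/k$ and $\ell(b)=0$. Suppose that $u(x,a)\ge u^*/2$ for $a_0\le a\le b$ and $s(a)\le x\le r(a)$. If $\sigma=0$, suppose also that $|\ell'|\le\varepsilon s'$ on $(a_0,b)$. Then, with constants independent of $k$,*
$$(-1)^k(\varphi_b-\varphi_{a_0})^{(k)}(t)\asymp k!\,k^{-3/2}Q_k(a_0,b;t). \tag{3.3}$$

*Proof.* Let $\tau=t-a$ and $d=y-s(a)$. Since $r(a)\le r(b)=s(b)$, we have $0\le d\le C\tau$. We claim that
$$(-1)^{k-1}K_a^{(k)}(t)\asymp k!\,k^{-3/2}\tau^{1/2-k},\qquad(-1)^kH_{a,y}^{(k)}(t)\asymp k!\,k^{-1/2}\tau^{-1/2-k}. \tag{3.4}$$

The leading term of $K_a$ satisfies the first estimate. Apply Cauchy's formula to the remainder on the circle $|\zeta-2\tau|=2\tau$, where $|\zeta-\tau|^2=\tau^2+|\zeta|^2/2$. Its $k$th derivative is at most
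$$Ck!\oint|\zeta|\,(\tau^2+|\zeta|^2/2)^{-(k+1)/2}\,|d\zeta|\le Ck!\,k^{-1}\tau^{1-k}.$$
This is a relative error $O(\sqrt{k\tau})=O(\sqrt\varepsilon)$.

Next, Lemma 5 gives
$$H_{a,y}(a+\zeta)=e^{ds'(a)/2}\Phi(d,\zeta)+\Phi(s(a+\zeta)+y,\zeta)+O(1).$$
For the first term,
$$(-1)^k\partial_\tau^k\Phi(d,\tau)=\frac1\pi\int_0^\infty\xi^{2k}e^{-\xi^2\tau}\cos(d\xi)\,d\xi=\frac{\Gamma(k+\frac12)}{2\pi\tau^{k+1/2}}\bigl(1+O(kd^2/\tau)\bigr).$$
By (3.2) and Cauchy's estimate on $|\zeta-\tau|=\tau/2$, the second term contributes at most $Ck!\,2^k\tau^{-k-1/2}e^{-c/\tau}$. The third contributes at most $Ck!\,\tau^{-k}$. All relative errors are small when $k\tau\le\varepsilon$. This proves (3.4).

Insert (3.4) in (3.1). For $\sigma=1$, both terms have the asserted sign. For $\sigma=0$, the $J$ term has the opposite sign. In that case $\rho=1$ on $\{\ell>0\}$ gives $\ell(a)\le\varepsilon\int_a^bqs'$. By Fubini's theorem, the second part of $Q_k$ is at most $2\varepsilon$ times the first, so it is absorbed. ∎

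For $\sigma=0$ we also need an estimate with no condition on $\ell'$, valid on longer time windows.

**Lemma 7.** *Let $\sigma=0$ and $\ell(b)=0$. For a small uniform $\varepsilon>0$, for $b<t<(1+\varepsilon)b$ and for $k=2,3$,*
$$(-1)^kf_b^{(k)}(t)\ge c\int_{(1-\varepsilon)b<t'<b}(t-t')^{1/2-k}\,d\nu-Cb^{-k}.$$

*Proof.* We use only the scale-invariant bounds (2.3), so rescale parabolically to $b=1$. Let $P(x)=V^b$, which is independent of time. Let $N_P$ be the Neumann kernel of $L+P$. The function $m^b=\partial_t(\psi-u^b)$ satisfies
$$(L+P)m^b=\tilde\nu:=1_{t'<1}\bigl(\nu+(P-p)m\bigr)\ge1_{t'<1}\,\nu.$$
On the support of $\tilde\nu$ we have $s(t')\le y\le s(1)$. So, for $t'>1-\varepsilon$, $|s(t)-y|\le C\tau$ with $\tau=t-t'$.

The bound $0\le N_P\le N$ and the spectral theorem give $|\partial_\tau^jN_P|\le C_j\tau^{-1/2-j}$. For $x>s(1)$ we have $\partial_x^2N_P=\partial_\tau N_P$. Interpolation therefore gives $|\partial_x\partial_\tau^jN_P|\le C_j\tau^{-1-j}$ there.

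For such $x$,
$$N-N_P=\int_0^\tau\!\!\int N(x,z,\tau-\theta)P(z)N_P(z,y,\theta)\,dz\,d\theta=O(1).$$
Indeed, $P$ has bounded mass on $z\ge\alpha/2$. On $z<\alpha/2$ the first factor is bounded, and $\iint PN_P\le1$. Hence $N_P=(4\pi\tau)^{-1/2}+O(1)$ when $|x-y|\le C\tau$. Interpolating on $[\tau/2,2\tau]$ with the third derivative bound gives, for small $\tau$,
$$(-1)^j\partial_\tau^jN_P\ge c\tau^{-1/2-j}\qquad(j=1,2).$$

Near $(s(t),t)$ the function $\psi-u^b$ is caloric. The chain rule gives
$$f_b''=-m^b_t+O(1+|m^b_x|),\qquad -f_b'''=m^b_{tt}+O(1+|m_x^b|+|m_t^b|+|m_{xt}^b|).$$
Represent $m^b$ by Duhamel's formula from time $1-\varepsilon$. The initial term has bounded derivatives. In the integral against $\tilde\nu$, the error kernels are smaller than the main kernels by a factor $O(\sqrt\tau)$, so they are absorbed. ∎

## 4. Excursions lose speed

An *excursion* is a bounded component $(a,b)$ of $\{g\ne0\}$ with $a>0$. It has *type 0* (a gap) if $g<0$, and *type 1* (a ring) if $g>0$. It is *damped* if $|g'(b)|<|g'(a)|$.

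A damped excursion has $g'(a)\ne0$, so another component of $\{g\ne0\}$ ends at $a$. Along a backward chain of adjacent damped excursions the speeds $|g'|$ at the endpoints increase. Each excursion contains a zero of $g'$, and $g'$ is continuous. We obtain:

**(C)** A backward chain of adjacent damped excursions cannot accumulate at a positive time.

**Lemma 8.**

(a) *A gap on which $g'''<0$ is damped.*

(b) *For each $c_1>0$ there are $\varepsilon_1>0$ and $\vartheta<1$ with the following property. Let $(a,b)$ be a ring of length $d$ with $\sqrt d\le\varepsilon_1s'(a)$. Let $[a_-,b]$ be regular, where $a_-\le a$ and either $a_-\le a-d$ or $g'(a_-)=0$. Suppose that, with $\sigma=1$,*
$$f_a'''(t)\ge c_1s'(a)\int_{a_-}^a(1-\rho(t'))(t-t')^{-5/2}dt'\qquad(a<t<b). \tag{4.1}$$
*Then $g'(a)>0$ and $|g'(b)|\le\vartheta g'(a)$.*

*Proof.* We use the trapezoid identity
$$F'(a)+F'(b)-\frac2d\bigl(F(b)-F(a)\bigr)=\frac1d\int_a^b(t-a)(b-t)F'''\,dt,\qquad d=b-a. \tag{4.2}$$
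Taking $F=-g$ proves (a).

For (b), put $F=f_a$, $v=g'(a)$, $B=\sup_{(a,b)}|g'|$ and $D=\sup_{(a,b)}|\ell'|$. By (2.6), $\ell\le Dd$ and $D\le CB/s'(a)$.

Let $\chi=1_{s<x<r}$. The function $w=u-u^a$ solves $Lw=-\chi u-V^aw$ with zero data at time $a$. By (1.4), $|w|+|w_x|\le CDd$. Furthermore,
$$-Lw_t=\ell'u\delta_r+s'(u\delta_r-u\delta_s)+\chi u_t+s'w\delta_s+V^aw_t,$$
again with zero data. The potential of the first term is $O(D\sqrt d)$. The potentials of the next three are $O(Dd)$, using (1.4) for the difference of layers. The last term is absorbed. Hence
$$|g'-F'|\le eB\ \text{ on }[a,b],\qquad e:=C\varepsilon_1.$$

By (4.1), $F'$ is convex. Also $F'(a)=v$, $F'(b)\le eB$, and the mean of $F'$ is at most $eB$ in absolute value. So $v+eB-F'$ is nonnegative and concave, and is therefore at most twice its mean. This gives $|F'|\le v+3eB$. For small $e$ we get $B\le2v$, and in particular $v>0$.

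Put $h=(v/(C_2s'(a)))^2$. By (2.5), $h\le d$ and $g'>0$ on $(a-h,a+h)$. Thus $a-h\ge a_-$, and $\rho=0$ a.e. on $(a-h,a)$. By (4.1), $F'''\ge cs'(a)h^{-3/2}$ on $(a,a+h/2)$. The right side of (4.2) is therefore at least $cs'(a)\sqrt h\ge c'v$. We conclude that $v-|g'(b)|\ge(c'-6e)v$. Choose $\varepsilon_1$ small. ∎

## 5. Uniqueness

**Proposition 9.** *Suppose $\ell(t_0)=g(t_0)=g'(t_0)=0$, where $t_0>0$. For each $\sigma\in\{0,1\}$, the function $\varphi=\varphi_{t_0}$ satisfies either $\varphi'\le0$ or $\varphi'>0$ throughout some interval $(t_0,t_0+h)$.*

*If the first alternative holds for some $\sigma$, then $\rho=\sigma$ a.e. just after $t_0$. If the second holds for both values of $\sigma$, then $g=\ell=0$ just after $t_0$.*

The two functions $\varphi$ depend only on the solution up to time $t_0$. So the past determines which case occurs.

*Proof.* By Lemma 3, a right neighbourhood of $t_0$ is regular. We work in such a neighbourhood and shrink it finitely often. Note that $\varphi(t_0)=\varphi'(t_0)=0$.

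Abbreviate $Q_k=Q_k(a_0,t_0;t_0)$. Its finiteness does not depend on the choice of $a_0<t_0$. Call $\sigma=1$ *charged* if the corresponding $Q_3$ is infinite. Call $\sigma=0$ *charged* if
$$\int_{t_0/2<t'<t_0}(t_0-t')^{-5/2}d\nu=\infty.$$

**Step 1. If $\sigma$ is charged, then $\varphi'''<0$ and the excursions of type $\sigma$ are damped.**

Let $t_0\le a<t$ and $\ell(a)=0$. As $t\downarrow t_0$, the contribution of the times before $t_0$ tends to infinity in Lemma 7 for $\sigma=0$, and in (3.3) for $\sigma=1$. It therefore absorbs the bounded terms.

For $\sigma=0$ this gives $f_a'''<0$. On a gap starting at $a$ we have $g=f_a$. For $\sigma=1$ it gives $f_a'''>0$ and (4.1) with $a_-=t_0$. Lemma 8 applies in both cases. Taking $a=t_0$ gives $\varphi'''<0$, so $\varphi'$ has a fixed sign just after $t_0$.

**Step 2. If $\sigma$ is not charged, then $1-\sigma$ is charged, Lemma 6 applies near $t_0$, and $Q_3<\infty$.**

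Suppose $0$ is not charged. Then $\nu$ has mass $O(h^{5/2})$ over the times $(t_0-h,t_0)$.

Assume that $\ell>0$ on a left neighbourhood of $t_0$. Then $\rho=1$ there, so $r(t_0)-r(t_0-h)=O(h^{5/2})$ and $\ell(t_0-h)\ge ch$. The term $p\psi_t$ then has mass at least $ch^2$, a contradiction.

So $\ell$ has zeros arbitrarily close to $t_0$ on the left. By Lemma 3, a two-sided neighbourhood of $t_0$ is regular. By (2.6), $|\ell'|$ is as small as we wish near $t_0$, so Lemma 6 applies. Also $r'\ge c$, so $\int^{t_0}\rho(a)(t_0-a)^{-5/2}da<\infty$. Thus $Q_3<\infty$ for $\sigma=0$, and $1$ is charged.

If $1$ is not charged, the contrapositive shows that $0$ is charged. The other two assertions are then immediate.

**Step 3. If $\sigma$ is not charged, then either $\varphi'\le0$, or there is $n$ such that**
$$\varphi''>0,\qquad c\Bigl(\frac{h'}h\Bigr)^n\le\frac{\varphi''(t_0+h')}{\varphi''(t_0+h)}\le C,\qquad|\varphi'''(t_0+h)|\le\frac Ch\varphi''(t_0+h) \tag{5.1}$$
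**for small $0<h'\le h$.** In (5.1) and in Step 5, constants may depend on the solution and on $t_0$.

If $Q_k<\infty$, then $\varphi^{(k)}(t_0+)$ exists, by (3.4) and dominated convergence. Suppose first that there is a least $k\ge1$ for which $Q_k=\infty$ or $\varphi^{(k)}(t_0+)\ne0$. Then $k\ge2$, and all lower derivatives vanish at $t_0$. By (3.3), $\pm\varphi^{(k)}\asymp\omega$ for a positive nonincreasing function $\omega$, namely $Q_k(a_0,t_0;\cdot)$ or $1$.

With the minus sign, $\varphi'<0$. With the plus sign and $k\ge3$, integration gives
$$\varphi''(t_0+h)\asymp h^{k-3}\int_{t_0}^{t_0+h}\omega,$$
and (5.1) follows. With the plus sign and $k=2$, the finiteness of $Q_3$ gives $\varphi''\asymp1$ and $\varphi'''=O(1)$, so (5.1) holds again.

It remains to treat the case in which every $Q_k$ is finite and every derivative of $\varphi$ vanishes at $t_0$. We show that then $\varphi\equiv0$.

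For large $k$, put $\tau_k=\varepsilon/(2k)$, $a_0=t_0-\tau_k$ and $a_1=t_0-\tau_k/2$. Lemma 5 and Cauchy's estimate give
$$|\varphi_a^{(j)}(t_0)|\le Cj!\,(t_0-a)^{-j}\qquad(a=a_0,a_1;\ j\ge0). \tag{5.2}$$
Since $\varphi^{(k)}(t_0+)=0$, (3.3) yields $Q_k(a_0,t_0;t_0)\le Ck^{3/2}\tau_k^{-k}$. Hence $\int_{a_1}^{t_0}q\le Ck^22^{-k}$. Also, for $0\le j\le k$,
$$\int_{a_1}^{t_0}\bigl[q\,(t_0-a)^{1/2-j}+\ell\,(t_0-a)^{-1/2-j}\bigr]da\le Ck^22^{-k}(\tau_k/2)^{-j}. \tag{5.3}$$

Because $\varphi$ is flat at $t_0$, (3.1) and (3.4) bound the $j$th Taylor coefficient of $\varphi_{a_1}$ at $t_0$ by the right side of (5.3), for $j\le k$. For $j>k$ use (5.2). Summing the Taylor series gives
$$|\varphi_{a_1}(t)|\le Ck^22^{-k}\qquad\text{for complex }t\text{ with }|t-t_0|\le\tau_k/4.$$

The disc $\Omega'=t_0+\frac12\Omega$ lies in $a+\Omega$ for every $a\in[a_1,t_0]$, and $|t-a|\ge t_0-a$ on it. So (3.1) continues analytically to $\Omega'$. Lemma 5 and the bounds above give $|\varphi-\varphi_{a_1}|\le Ck^22^{-k}$ there. Choosing $k\asymp1/|t-t_0|$, we obtain
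$$|\varphi(t)|\le Ce^{-c/|t-t_0|}\qquad(t\in\Omega').$$

In the variable $z=1/(t-t_0)$, this is a bounded holomorphic function on a half-plane which is $O(e^{-c|z|})$. For a nonzero bounded holomorphic function on a half-plane, the logarithm of its modulus is integrable on interior vertical lines against $|dz|/(1+|z|^2)$. Hence $\varphi\equiv0$.

**Step 4. Consequences of the sign of $\varphi'$.**

Put $G=(-1)^\sigma g$. Almost everywhere, $q=0$ where $G<0$ and $q=1$ where $G>0$. The excursions of type $\sigma$ are those with $G<0$. Let
$$F(t)=\int_{t_0}^tq(a)s'(a)K_a(t)\,da.$$
By (3.4), $F$ is nondecreasing. By (3.1) and $\ell\le C|G|$,
$$|G-\varphi+F|(t)\le C\sqrt{t-t_0}\,\sup_{[t_0,t]}|G|. \tag{5.4}$$

If $\varphi'\le0$, then $F-\varphi$ is nonnegative and nondecreasing, and (5.4) gives $G\le-(F-\varphi)/2$. So $q=0$ a.e. where $F>0$. But $F(t)>0$ as soon as $\int_{t_0}^tq>0$. Hence $q=0$ a.e., as claimed.

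If $\varphi'>0$ and $q=0$ on $(t_0,t)$, then (5.4) gives $G(t)\ge\varphi(t)/2>0$. So in this case no component of $\{G<0\}$ starts at $t_0$.

**Step 5. If $\sigma$ is not charged and (5.1) holds, the excursions of type $\sigma$ are damped.**

In this step we measure time from $t_0$. By (5.1), $\varphi\asymp t\varphi'\asymp t^2\varphi''=O(t^2)$. Write
$$I^\theta q(t)=\frac1{\Gamma(\theta)}\int_0^t(t-a)^{\theta-1}q(a)\,da.$$

If $G>0$ on $(a,t]$, then (5.4) gives $c(t-a)^{3/2}\le F(t)\le2\varphi(t)$. So a component $(a,b)$ of $\{G>0\}$ near $0$ has $b-a=o(b)$. These excursions are damped, by Steps 1 and 2.

At a zero $a$ of $G$, (3.3) with $k=1$ and $t\downarrow a$ gives
$$0\le cI^{1/2}q(a)\le\varphi'(a)-G'(a).$$
In particular $G'(a)\le\varphi'(a)$. If $G'(a)<0$, then $a$ ends a damped excursion $(a',a)$, so $|G'(a)|\le G'(a')\le\varphi'(a')\le\varphi'(a)$. Thus $I^{1/2}q\le C\varphi'$ at every zero of $G$.

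On a component of $\{G<0\}$, $I^{1/2}q$ is nonincreasing. On a component of $\{G>0\}$, it is at most the sum of its two endpoint values. Hence $I^{1/2}q\le C\varphi'$ everywhere near $0$.

Let $c_0$ be the value of $u^*s'/2$ at $t_0$, and put $Y=\varphi-c_0I^{3/2}q$. Then $|Y'|\le C\varphi'$. By Lemma 5 and (5.4), $G-Y=o(\varphi)$.

Take any sequence $t_j\downarrow0$. Along a subsequence, locally uniformly or weakly on $[0,\infty)$,
$$\frac{G(t_jx)}{\varphi(t_j)}\to G_\infty,\qquad\frac{\varphi(t_jx)}{\varphi(t_j)}\to\varphi_\infty,\qquad\frac{c_0t_j^{3/2}}{\varphi(t_j)}\,q(t_jx)\,dx\rightharpoonup\mu.$$
The limits have the following properties:

- $G_\infty$ is locally Lipschitz and $G_\infty(0)=0$.
- $G_\infty\le0$, because positive excursions are short.
- $\mu=0$ on $\{G_\infty<0\}$.
- $\bar q=I^{1/2}\varphi_\infty''$ is continuous and positive on $(0,\infty)$, by (5.1).
- $I^{1/2}G_\infty=I^2(\bar q-\mu)$.

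Suppose $(a,b)$ is a component of $\{G_\infty<0\}$. There $I^{1/2}G_\infty$ is convex. The function $I^{1/2}(G_\infty1_{x<a})$ is concave there, since $G_\infty\le0$. So $Z=I^{1/2}(G_\infty1_{x>a})$ is convex on $(a,b)$. It is also $O((x-a)^{3/2})$, hence nonnegative. This contradicts $G_\infty<0$. Therefore $G_\infty=0$ and $\mu=\bar q\,dx$.

Now $\int_0^1(1-x)^{-5/2}d\mu=\infty$, and the sequence $t_j$ was arbitrary. Hence
$$\frac{t^3}{\varphi(t)}\int_0^tq(t')(t-t')^{-5/2}dt'\to\infty\qquad(t\downarrow0).$$
On an excursion $(a,b)$ of type $\sigma$ we have $q=0$. Since $|\varphi'''|\le C\varphi/t^3$, (3.3) gives
$$-\varphi_a'''(t)\ge c\int_0^aq(t')(t-t')^{-5/2}dt'>0\qquad(a<t<b).$$
Lemma 8 shows that the excursion is damped.

**Step 6. Conclusion.**

Suppose $\varphi'>0$ for both values of $\sigma$. By Steps 1, 3 and 5, all excursions in a right neighbourhood of $t_0$ are damped. Since $g(t_0)=g'(t_0)=0$, any one of them would generate an infinite backward chain in that neighbourhood, contradicting (C). By Step 4, no component of $\{g\ne0\}$ starts at $t_0$. Hence $g=0$ just after $t_0$, and $\ell=0$ there by (2.6). ∎

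### Proof of Theorem A

Existence is known. Let two solutions agree up to time $t_0\ge0$. It suffices to show that they agree slightly longer.

If $t_0=0$, then $W\le\Psi_0t$ gives $g_i>0$, so $\rho_1=\rho_2=1$ initially. If $t_0>0$, the values $\ell(t_0)$, $g(t_0)$ and $g'(t_0)$ are common to both solutions. If $\ell(t_0)>0$, or if $g(t_0)=0<g'(t_0)$, then $\rho_1=\rho_2=1$ just after $t_0$. Lemma 3(a) and Proposition 9 cover all other cases. So on some interval $(t_0,t_0+h)$ one of the following holds.

*Case 1: $\rho_1=\rho_2$ a.e.* Then $\int_0^\infty|p_1-p_2|\,dx=|r_1-r_2|$. By Lemma 1(c) and Duhamel's formula, the supremum $D$ of $|u_1-u_2|$ up to time $t_0+h$ satisfies $D\le C\sqrt h\,D$. So $D=0$ for small $h$.

*Case 2: $g_i=\ell_i=0$ for $i=1,2$.* In $x>s(t)$ both solutions solve the same Dirichlet problem, so they agree there. Thus $v=m_1-m_2$ vanishes for $x\ge s(t)$ and at $t=t_0$. It satisfies
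$$Lv+p_1v=u^*s'(\rho_1-\rho_2)\delta_s-(p_1-p_2)m_2.$$
The last term is bounded by $D=C\|\rho_1-\rho_2\|_{L^\infty(t_0,t_0+h)}$. The maximum principle in $x<s(t)$ gives $|v|\le Dh$.

With $z=s(t)-x$, the barrier $D(2\sqrt h\,z-z^2)$ on $0\le z\le\sqrt h$ then gives $|v|\le2D\sqrt h\,z$. Lemma 4(a), applied to $\pm v$, yields $u^*s'|\rho_1-\rho_2|\le2D\sqrt h$. For small $h$ this forces $\rho_1=\rho_2$, and Case 1 applies. ∎

## 6. Convergence to the self-similar profile

From now on assume (1.3). Put
$$u_\lambda(x,t)=u(\lambda x,\lambda^2t),\qquad p^*_\lambda(x)=\lambda^2p^*(\lambda x),\qquad W_\lambda=\psi-u_\lambda,\qquad m_\lambda=\partial_tW_\lambda.$$

**Proposition 10.** *As $\lambda\to\infty$, $u_\lambda\to U_\gamma(x/\sqrt t)$ locally uniformly on $\{x\ge0,\ t>0\}$. Moreover, $p_\lambda^*\,dx\rightharpoonup\gamma x^{-2}dx$ on $(0,\infty)$.*

Since $0\le u\le\psi$ controls the tails, this proves Theorem B(1).

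*Proof.* **Step 1. Limits.** By (2.3), subsequences of $(u_\lambda,p^*_\lambda dx)$ converge to pairs $(\tilde u,P)$, where $P$ is a Radon measure on $(0,\infty)$. The set $\mathcal L$ of these limits is compact and invariant under scaling. Put $\tilde W=\psi-\tilde u$ and $\tilde m=\tilde W_t$.

Since $\ell\le C/s$, the rescaled fronts converge to the parabola. By Lemma 1, $\tilde u\le u^*$ on the parabola, with equality at points whose abscissa lies in $\operatorname{supp}P$. Since $p^*=1$ near $x=0$, (2.3) gives $u(0,t)=O(t^{-1/2})$. So $\tilde u(0,t)=0$.

Locally in $x,t>0$, $m_\lambda$ is the single layer of the rescaled measure $u^*p_t$ plus a bounded equicontinuous remainder. Indeed, the other terms in (2.2) have locally bounded mass in $x$, uniformly in $t$. Passing to the limit gives, for $x>0$,
$$L\tilde W=P\tilde u1_{x<s},\qquad L\tilde m+P\tilde m1_{x<s}=\mu(dt)\delta_s, \tag{6.1}$$
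where $\mu$ is the image of $u^*P$ under $x\mapsto x^2/\alpha^2$. The term $p\psi_t$ disappears because the rescaled strip $s<x<r$ shrinks to the parabola.

Locally, with $\mu$ restricted to a compact time interval, $\tilde m$ is the sum of a continuous function and
$$S[\mu](x,t)=\int_{t'<t}\Phi(x-s(t'),t-t')\,\mu(dt').$$
We use this representative. It is lower semicontinuous, and therefore bounded by $C/t$ on the parabola as well.

**Step 2. A subcaloric function.** Let
$$W^*=A\operatorname{erfc}\frac x{2\sqrt t},\qquad A=\frac{\Psi_0-u^*}{\operatorname{erfc}(\alpha/2)},\qquad Y=\tilde W-W^*,\qquad v=Y_t.$$
Condition (1.3) says that $Y(0,t)=\Psi_0-A<0$. On the parabola $Y\ge0$, so $Y\ge0$ in $x\ge s(t)$ by the maximum principle.

If $t_1\in\operatorname{supp}\mu$, then $Y(s(t_1),t_1)=0\le Y(s(t_1),t)$ for $t<t_1$. Lower semicontinuity gives $v(s(t_1),t_1)\le0$.

We claim that $v_+$ is subcaloric in $x>0$. Work on a compact time interval. Since $S[\mu]$ is bounded, $\mu$ has no atoms and $\iint|t-t'|^{-1/2}d\mu\,d\mu<\infty$. By Egorov's theorem there are compact sets $E\subset\operatorname{supp}\mu$, of nearly full measure, such that
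$$\sup_{t\in E}\int_{|t-t'|<h}|t-t'|^{-1/2}\mu(dt')\to0\qquad(h\to0).$$
If $\hat t$ is a point of $E$ nearest to an arbitrary $t$, then $|\hat t-t'|\le2|t-t'|$ for $t'\in E$. So for $\mu|_E$ the same convergence is uniform over all $t$. Hence $S[\mu|_E]$ is continuous.

The function $v-S[\mu|_{E^c}]$ is therefore continuous. It is nonpositive on the part of the parabola over $E$ and subcaloric elsewhere. So its positive part is subcaloric. Letting $\mu(E^c)\to0$ proves the claim.

**Step 3. We have $v\le0$.** Put $\mathcal E(t)=\int_0^\infty xv_+\,dx$. For small $x$,
$$\int_{t_1}^{t_2}v_+\,dt\le\int_{t_1}^{t_2}\tilde m\,dt\le\tilde u(x,t_1)=O(x).$$
So testing with $x$, cut off near $0$ and $\infty$, gives
$$\mathcal E(t_2)-\mathcal E(t_1)=\int_{t_1}^{t_2}\!\!\int_0^\infty x\,Lv_+\le0.$$

The quantity $\mathcal E(1)$ is continuous on $\mathcal L$, by equicontinuity of $\tilde m$ off the parabola and dominated convergence. Choose a limit that maximizes it. By scale invariance, $\mathcal E(t)\le\mathcal E(1)$ for all $t$. So $\mathcal E$ is constant on $(0,1]$, and $v_+$ is caloric for $t<1$.

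If $\mathcal E(1)>0$, the strong maximum principle gives $v>0$ a.e. for $x>0$, $0<t<1$. Then $Y(x,1)>0$ for all $x>0$, contradicting $Y(0,1)<0$. Hence $v\le0$ for every limit.

It follows that $Y\le0$. Therefore $Y=0$ for $x\ge s(t)$, and $\tilde u=u^*$ on the parabola.

By dominated convergence, $S[\mu]$ is continuous in $x$ for each $t$. So $v=0$ on the parabola too. Being lower semicontinuous and nonpositive, $v$ is continuous there. Lemma 4(b), (6.1) and scale invariance now show that $P$ has a density, with
$$\bar\gamma:=\operatorname*{ess\,sup}_{x>0}x^2P(x)<\infty.$$

**Step 4. Identification.** Let $\bar u=U_{\bar\gamma}(x/\sqrt t)$ and $\bar m=\partial_t(\psi-\bar u)$. Since $P\le\bar\gamma/x^2$, comparison gives $\tilde u\ge\bar u$. Hence $u^*\ge U_{\bar\gamma}(\alpha)$, and $\bar\gamma>0$ by (1.3).

Put
$$\theta=\frac{\Psi_0-u^*}{\Psi_0-U_{\bar\gamma}(\alpha)}.$$
Then $\tilde m=\theta\bar m$ for $x\ge s(t)$. In $0<x<s(t)$ we have $0\le\bar m\le C\eta/t$, where $\eta=x/\sqrt t$, and $(L+P)(\theta\bar m-\tilde m)\le0$. So $w=(\theta\bar m-\tilde m)_+$ is subcaloric there, vanishes on both lateral boundaries, and satisfies $w\le C\eta/t$.

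For small $e>0$, the solution of
$$f''+\tfrac\eta2f'+(1+e)f=0,\qquad f(0)=0,\quad f'(0)=1,$$
satisfies $f\ge c\eta$ on $[0,\alpha]$, because for $e=0$ it is $\eta e^{-\eta^2/4}$. The function $t^{-1-e}f(\eta)$ is caloric. Comparison from time $t_1$ gives $w\le Ct_1^et^{-1-e}f(\eta)$. Letting $t_1\to0$ shows that $w=0$.

Now apply Lemma 4(a), with $\Lambda=0$, to $\tilde m-\theta\bar m$. It gives
$$u^*x^2P(x)\le\theta\,U_{\bar\gamma}(\alpha)\,\bar\gamma\qquad\text{a.e.}$$
Taking the supremum gives $u^*\le\theta U_{\bar\gamma}(\alpha)$, which is equivalent to $u^*\le U_{\bar\gamma}(\alpha)$. Thus $U_{\bar\gamma}(\alpha)=u^*$ and $\bar\gamma=\gamma$.

Finally, $\tilde u-\bar u$ is a nonnegative supersolution of $L+P1_{x<s}$ that vanishes on the parabola. By the strong maximum principle, $\tilde u=\bar u$. By (6.1), $P=\gamma/x^2$. So $\mathcal L$ is a single point. ∎

## 7. Breakdown of the rings

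We prove parts (2) and (3) of Theorem B.

**Step 1. A one-sided bound for $g'$.** As $t\to\infty$, uniformly in $a\in[t-1,t]$,
$$g'(t)\le o(1/t)-u^*\int_a^t\Phi(s(t)-r(t'),t-t')\,\rho(t')r'(t')\,dt'. \tag{7.1}$$

To see this, take $\lambda=\sqrt t$. Then $-tg'(t)=(m_\lambda+\frac\alpha2\partial_xW_\lambda)(\alpha,1)$. Decompose $m_\lambda$ as in Step 1 of Section 6, and fix a small $h>0$.

By Proposition 10, the equicontinuous remainder plus the layer from times before $1-h$ converges to $W_t^*(\alpha,1)+O(\sqrt h)$. The rest of the layer is at least $t$ times the integral term in (7.1). Since $\partial_x^2W_\lambda\le C$, and $W_\lambda\to W^*$ for $x\ge s(t)$, we also have
$$\liminf\partial_xW_\lambda(\alpha,1)\ge W_x^*(\alpha,1).$$
Finally, $W^*_t+s'W_x^*=0$ on the parabola. Letting $h\to0$ proves (7.1).

**Step 2. Late rings are short.** Every component $(a,b)$ of $\{\ell>0\}$ is bounded, since $\int p^*<\infty$. Let $a$ be large. By Lemma 3, $g(a)=0\le g'(a)$, and $[a,a+\varepsilon_0/a]$ is regular.

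For $a<t<\min\{b,a+\varepsilon_0/a\}$, use (7.1) and keep only the times $t'<(a+t)/2$. Since $\rho=1$ and $r'\asymp s'$, we get
$$g'(t)\le o(1/a)-cs'(a)\sqrt{t-a}.$$
But $g(t)>0$ on this interval. Integrating, we find
$$b-a=o(1/a). \tag{7.2}$$
In particular, some half-line $[T_0,\infty)$ is regular.

**Step 3. Late rings are uniformly damped.** Apply (7.1) at the start $a$ of a late ring, over the window $(a-1/a,a)$. There $|s(a)-r(t')|\le Cs'(a)(a-t')$, and $g'(a)\ge0$. It follows that $\int_{a-1/a}^a\rho=o(1/a)$. With (7.2), for $t$ in the ring,
$$s'(a)\int_{a-1/a}^a(1-\rho(t'))(t-t')^{-5/2}dt'\ge ca.$$

Use (3.3) with $\sigma=1$, $k=3$ and $a_0=a-\varepsilon/6$. Its hypothesis $u\ge u^*/2$ holds by Proposition 10. Lemma 5 gives $f_{a_0}'''=O(1)$ on the ring, and this is absorbed by the last display. Thus (4.1) holds with $a_-=a-1/a$ and a uniform $c_1$.

By (7.2), $\sqrt{b-a}=o(s'(a))$. Lemma 8 gives $g'(a)>0$ and $|g'(b)|\le\vartheta g'(a)$, with a uniform $\vartheta<1$.

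**Step 4. Late gaps are damped.** On a late component $(a,b)$ of $\{g<0\}$ we have $\rho=\ell=0$. So $g=f_a$ with $\sigma=0$. Since the weak limit $\gamma/x^2$ is positive, $b/a\to1$ as $a\to\infty$.

The same weak convergence and $\nu\ge u^*p_t$ give, uniformly for $t\in(a,b)$,
$$a^k\int_{(1-\varepsilon)a<t'<a}(t-t')^{1/2-k}d\nu\to\infty\qquad(k=2,3),$$
because the limiting integrals diverge. By Lemma 7, $g'''<0$ and $g''\ge a^{-2}$ on every late gap. So the gap is damped, and
$$b-a\le2a^2|g'(a)|. \tag{7.3}$$

**Step 5. Excursions stop.** Suppose there are excursions at arbitrarily late times. By (C), the backward chain from each of them reaches a fixed time in finitely many steps. So a half-line is tiled by alternating rings and gaps $(a_n,a_{n+1})$, with $a_n\to\infty$.

By Steps 2–4, $|g'(a_n)|\le C\vartheta^{n/2}$ and $a_{n+1}/a_n\to1$. By (7.3), the gaps have finite total length. Then $p^*=1$ outside a set of finite measure, contradicting (2.3). Hence $g=\ell=0$ on some $[T,\infty)$. This is Theorem B(2).

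**Step 6. Pointwise asymptotics.** For large $\lambda$ and $\frac14\le t\le4$, $u_\lambda$ is caloric in $x>s(t)$ with constant boundary value $u^*$. So on $\frac12\le t\le3$ the exterior restriction of $m_\lambda$ has a smooth extension $\hat m_\lambda$ across the parabola, with uniform bounds.

Apply Lemma 4(b) to $v_\lambda=m_\lambda-\hat m_\lambda$. It bounds $p^*_\lambda$ near $x=\alpha$, uniformly in large $\lambda$. Hence $p^*(x)=O(x^{-2})$.

Consequently $Lv_\lambda$ is uniformly bounded on the inner side of the parabola. Boundary regularity for the Dirichlet problem makes $\partial_xv_\lambda$ uniformly Hölder continuous up to the parabola. The jump relation is
$$u^*s'(t)\,p_\lambda^*(s(t))=\partial_xv_\lambda(s(t)-,t).$$
It shows that the functions $p_\lambda^*$ are equicontinuous near $x=\alpha$. Their weak convergence to $\gamma/x^2$ is therefore uniform there. This is Theorem B(3). ∎
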